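\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cl}{\operatorname{Cl}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\begin{center}
\LARGE Separably rationally connected toric hypersurfaces\\
have a point over every $C_1$ field: a short proof
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

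\section{Introduction}

The fields considered in this note are those over which a homogeneous equation can be solved whenever it has more unknowns than its degree.

\begin{defi}
A polynomial over a field $K$ is \emph{anisotropic} if the origin is its only zero over $K$. The field $K$ is $C_1$ if an anisotropic form of degree $d\geq1$ over $K$ always has at most $d$ variables.
\end{defi}

This property is expected to produce points on a much larger class of varieties.

\begin{conj*}[Koll\'ar, Lang, Manin]
If $K$ is $C_1$ and $Y$ is a smooth, proper and separably rationally connected $K$-variety, then $Y(K)\neq\emptyset$.
\end{conj*}

Among the fields over which this is known are
\begin{itemize}
\item finite fields (Esnault \cite{Esn});
\item function fields of curves over an algebraically closed field (Graber, Harris and Starr \cite{GHS}, de Jong and Starr \cite{dJS});
\item Laurent series fields over an algebraically closed field (see \cite[Th.~7.5]{CT}).
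\end{itemize}

Guilbot \cite{Gui} restricted the variety instead of the field. He introduced a condition called \emph{low toric degree}, and used it to prove the conjecture for hypersurfaces of a simplicial projective split toric variety $X$. He makes two further assumptions: $K$ has normic forms of every degree (anisotropic forms of degree $d$ in $d$ variables), and the torsion of $\Cl(X)$ has order prime to the characteristic. His proof, the only one we know of, goes through Cox coordinates and a relative logarithmic Minimal Model Program. We give a short proof which uses neither, and which needs fewer hypotheses.

\begin{theorem*}[\ref{main}]
Let $X$ be a complete split toric variety over a $C_1$ field $K$. Every smooth separably rationally connected hypersurface $D\subset X$ defined over $K$ has low toric degree, and $D(K)\neq\emptyset$.
\end{theorem*}

The theorem reduces at once to the case where $D$ is nef and Cartier. The proof then has three steps, all phrased in terms of the polytope $P$ of $D$.

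\subsubsection*{From a very free curve to the polytope.}

We first show that $P$ is \emph{F-hollow}: no point of $P$ is at lattice distance at least $1$ from all its rational supporting hyperplanes. This notion comes from the Fine interior \cite{Fine}. The name is Batyrev's, who showed that it characterizes the nondegenerate complex toric hypersurfaces of negative Kodaira dimension \cite{Bat}; we do not use that result. Our argument combines Guilbot's use of adjunction along a free curve with the usual proof that a very free curve rules out differential forms \cite[IV.3.8]{Kol}. It treats big and non big divisors together.

\subsubsection*{From the polytope to a simplex.}

By Helly's theorem, a minimal F-hollow face of $P$ is a simplex whose lattice heights satisfy $\sum 1/h_i>1$ (Proposition \ref{helly}). These few lines take the place of the Minimal Model Program. They also yield the other main result of \cite{Gui}, the equivalence of three definitions of low toric degree (Theorem \ref{equiv}), although our proof of Theorem \ref{main} does not need that equivalence.

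\subsubsection*{From the simplex to a rational point.}

As in \cite{Gui}, one is left with a weighted homogeneous equation whose degree is smaller than the sum of the weights. Koll\'ar solves such equations by means of normic forms \cite[IV.6.7]{Kol}, and this hypothesis is kept in \cite{Gui} and \cite{Pie}. We show that for a single equation the definition of a $C_1$ field is enough (Lemma \ref{weighted}). The device of substituting an anisotropic polynomial into itself is classical, see \cite{Lang} and \cite{Nag}. The final count is modelled on Karush's proof of the Kraft--McMillan inequality \cite{Kar}.
\medskip

Section 2 recalls the textbook facts on toric varieties that we use. The three steps are then carried out in reverse order, in Sections 3, 4 and 5.

\section{Preliminaries}

\subsection{General setting}

Throughout, $X$ is the normal split toric variety over $K$ defined by a complete fan $\Sigma$ in $N_\RR\simeq\RR^n$. We write $M$ for the dual lattice of $N$, $T$ for the torus and $\chi^m$ for its characters. A cone $\sigma$ has a set of rays $\sigma(1)$, an affine chart $U_\sigma$ and an orbit closure $V(\sigma)$. The $V(\sigma)$ are the \emph{toric subvarieties}. A ray $\rho$ has a primitive generator $u_\rho$ and a divisor $D_\rho$. Separably rationally connected varieties are geometrically integral by definition.

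Faces of a polytope are nonempty and include the polytope itself. If $Q\subset M_\RR$ is a lattice polytope, $\Aff(Q)$ is its affine span and $M_Q$ is the group of vectors of $M$ parallel to $\Aff(Q)$. It is a direct summand of $M$.

\subsection{Divisors and polytopes}

Given a Weil divisor $D$, choose a linearly equivalent divisor $\sum a_\rho D_\rho$ and put
$$
\ell_\rho(m)=\langle m,u_\rho\rangle+a_\rho,\qquad
P=\{m\in M_\RR\mid \ell_\rho(m)\geq0\text{ for all }\rho\}.
$$
Another choice translates $P$ by an element of $M$. For $m\in M$ we have
\begin{equation}\label{lin}
\sum_\rho \ell_\rho(m)D_\rho=\div(\chi^m)+\sum_\rho a_\rho D_\rho\sim D .
\end{equation}
The following facts are in \cite[\S\S3.2, 4.2, 4.3, 6.1--6.4]{CLS}. As $T$ is split, they hold over any field.

\begin{enumerate}
\item[(T1)] If $D$ is effective, then $D=\div(f)+\sum a_\rho D_\rho$ for some $f=\sum_{m\in P\cap M}b_m\chi^m$ with $b_m\in K$.

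\item[(T2)] $D$ is nef and Cartier if and only if, for each maximal cone $\sigma$, the $\ell_\rho$ with $\rho\in\sigma(1)$ have a common zero $m_\sigma\in P\cap M$. In that case the $m_\sigma$ are the vertices of $P$, we have $P-m_\sigma\subset\sigma^\vee$, and $\Sigma$ refines the (possibly degenerate) normal fan of $P$. If $D$ is also effective, $\chi^{-m_\sigma}f$ is an equation of $D$ on $U_\sigma$.

\item[(T3)] If $D$ is nef and Cartier, let $X_P$ be the projective toric variety of $P$ for the lattice $M_P$, and $\overline D$ its ample divisor with polytope $P$. There is a surjective toric morphism $\phi:X\to X_P$ with $|D|=\phi^*|\overline D|$. The toric subvarieties of $X_P$ are the $X_Q$, for $Q$ a face of $P$, and $\overline D_{|X_Q}$ has polytope $Q$.

\item[(T4)] If $D$ is nef and Cartier, its pullback by a refinement of $\Sigma$ has polytope $P$. The polytope of $D_{|V(\tau)}$ is, up to translation, the face of $P$ on which the $\ell_\rho$ with $\rho\in\tau(1)$ vanish.

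\item[(T5)] If $\Sigma$ is simplicial, setting $c_\rho=C\cdot D_\rho$ identifies the numerical classes $C$ of $1$-cycles with rational coefficients with the rational relations $\sum c_\rho u_\rho=0$. By \eqref{lin}, the function $\sum c_\rho\ell_\rho$ is then the constant $C\cdot D$.
\end{enumerate}

\section{First results}

In this section we recall what low toric degree means and show that it gives a rational point over every $C_1$ field.

\subsection{Trivial rational points}

The torus-fixed points of $X$ are $K$-rational. As Guilbot observed, they take care of the divisors that are not nef or not Cartier.

\begin{lem}\label{trivial}
An effective divisor $D$ that contains no torus-fixed point is nef and Cartier.
\end{lem}

\begin{proof}
Take $f$ as in (T1). For $m\in P\cap M$ the function $\chi^m/f$ has divisor $\sum\ell_\rho(m)D_\rho-D$, so it is regular outside $D$. Let $\sigma$ be a maximal cone. Since $\sum b_m\chi^m/f=1$, one of these functions is nonzero at the fixed point $V(\sigma)$. For this $m$ we have $\ell_\rho(m)=0$ for all $\rho\in\sigma(1)$, and (T2) applies.
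\end{proof}

\subsection{Weighted equations}

\begin{lem}\label{weighted}
Let $K$ be a $C_1$ field and $h_0,\dots,h_k$ positive integers with $\sum1/h_i>1$. Let $q\in K[x_0,\dots,x_k]$ be a linear combination of monomials $\prod x_i^{d_i}$ with $\sum d_i/h_i=1$. Then $q$ has a nontrivial zero in $K^{k+1}$.
\end{lem}

\begin{proof}
Suppose that $q$ is anisotropic. For $r\in\NN^{k+1}$ put $|r|=\sum r_i$ and $h^r=\prod h_i^{r_i}$. By induction on $|r|$ we construct an anisotropic form $\Phi_r$ of degree $h^r$ whose number of variables is the multinomial coefficient $\binom{|r|}{r}$.

Let $\Phi_0$ be a single variable. For $r\neq0$ put
$$
\Phi_r=q(\Phi_{r-e_0},\dots,\Phi_{r-e_k}),
$$
where $e_0,\dots,e_k$ is the standard basis, the arguments are written in disjoint sets of variables, and the $i$-th argument is $0$ if $r_i=0$. Each monomial of $q$ becomes either zero or a form of degree $\sum d_ih^r/h_i=h^r$. The number of variables is given by Pascal's rule. At a zero of $\Phi_r$ all the arguments of $q$ vanish, and hence so do all the variables.

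Since $K$ is $C_1$, we get $\binom{|r|}{r}\leq h^r$ for all $r$. Therefore
$$
\Bigl(\sum_i\frac1{h_i}\Bigr)^{s}=\sum_{|r|=s}\binom sr\frac1{h^r}\leq(s+1)^k
$$
for every $s\in\NN$. This is false for large $s$.
\end{proof}

\subsection{Restricted low toric degree}

\begin{defi}[Guilbot]\label{ltd}
A Cartier divisor $H$ on a toric variety has \emph{restricted low toric degree} if some complete simplicial toric subvariety $W$ of Picard number one contains a curve $C$ with $C\cdot H_{|W}<C\cdot(-K_W)$.

A divisor $D$ on $X$ has \emph{low toric degree} if it is not both nef and Cartier, or else if the divisor $\overline D$ of \textup{(T3)} has restricted low toric degree.
\end{defi}

This is the first of the three equivalent definitions in \cite[\S5]{Gui}, and it makes sense for every complete $X$. Let us translate it into a property of $P$.

Let $Q$ be a lattice simplex of dimension $k\geq1$, with vertices $v_0,\dots,v_k$ and barycentric coordinates $\lambda_0,\dots,\lambda_k$. The \emph{height} $h_i$ is the least positive integer such that $h_i\lambda_i$ takes integer values on $M\cap\Aff(Q)$. The linear part $\nu_i\in\Hom(M_Q,\ZZ)$ of $h_i\lambda_i$ is the primitive inner normal of the facet opposite to $v_i$. From $\sum\lambda_i=1$ we get $\sum\nu_i/h_i=0$. We call $Q$ a \emph{low simplex} if $\sum 1/h_i>1$.

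\begin{lem}\label{dictionary}
A nef Cartier divisor $D$ has low toric degree if and only if some face of $P$ is a low simplex.
\end{lem}

\begin{proof}
The subvariety $W=X_Q$ of $X_P$ is simplicial of Picard number one exactly when the face $Q$ is a simplex of positive dimension. By (T5), the relation $\sum\nu_i/h_i=0$ then defines a class $C$ on $W$ with
$$
C\cdot\overline D_{|W}=\sum\lambda_i=1,\qquad C\cdot(-K_W)=\sum 1/h_i .
$$
Every curve on $W$ is numerically a positive multiple of $C$.
\end{proof}

\begin{prop}\label{point}
If $K$ is $C_1$, an effective divisor $D$ of low toric degree has a $K$-point.
\end{prop}

\begin{proof}
By Lemmas \ref{trivial} and \ref{dictionary}, we may assume that $D$ is nef and Cartier and that a face $Q$ of $P$ is a low simplex. Extend each $h_i\lambda_i$ to an affine function $\delta_i:M\to\ZZ$, and take $f$ as in (T1). By Lemma \ref{weighted} the polynomial
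$$
q=\sum_{m\in Q\cap M}b_m\prod_{i}x_i^{\delta_i(m)}
$$
has a zero $\alpha\in K^{k+1}\setminus\{0\}$. Let $G$ be the face of $Q$ spanned by the $v_i$ with $\alpha_i\neq0$. Define $t\in T(K)=\Hom(M,K^*)$ by $\chi^m(t)=\prod_{\alpha_i\neq0}\alpha_i^{\delta_i(m)-\delta_i(0)}$. The terms of $q$ with $m\notin G$ vanish at $\alpha$, so $q(\alpha)=0$ gives
$$
\sum_{m\in G\cap M}b_m\chi^m(t)=0 .
$$

Choose $u\in N$ whose minimum on $P$ is attained exactly on $G$, and a maximal cone $\sigma$ containing $u$. Then $m_\sigma\in G$ by (T2). Let $p\in U_\sigma(K)$ be the limit of $t$ under the one-parameter subgroup $u$. Explicitly, for $m\in\sigma^\vee\cap M$ we have $\chi^m(p)=\chi^m(t)$ if $\langle m,u\rangle=0$, and $\chi^m(p)=0$ otherwise. Hence
$$
(\chi^{-m_\sigma}f)(p)=\sum_{m\in G\cap M}b_m\chi^{m-m_\sigma}(t)=0,
$$
which means that $p\in D(K)$.
\end{proof}

\section{Low toric degree and convexity}

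\subsection{A criterion from Helly's theorem}

\begin{defi}
A \emph{test function} on a lattice polytope $Q$ is a nonzero affine function on $\Aff(Q)$ that is nonnegative on $Q$ and takes integer values on $M\cap\Aff(Q)$. The polytope $Q$ is \emph{F-hollow} if there is a finite set of test functions such that, at each point of $Q$, one of them is smaller than $1$.
\end{defi}

By compactness, this agrees in positive dimension with the definition of \cite{Bat}, applied in $\Aff(Q)$. Clearly $Q$ is F-hollow if there are test functions $\ell_j$ and numbers $c_j\geq0$ such that
\begin{equation}\label{cert}
\sum_j c_j\ell_j<\sum_j c_j\quad\text{on }Q.
\end{equation}

Helly's theorem \cite{Hel} says that if finitely many convex subsets of $\RR^k$ have no common point, then some $k+1$ or fewer of them have no common point.

\begin{prop}\label{helly}
Every F-hollow lattice polytope has a face which is a low simplex.
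\end{prop}

\begin{proof}
Let $Q$ be a minimal F-hollow face and $k$ its dimension. A test function on a vertex is a positive integer, so $k\geq1$. Apply Helly's theorem to the convex sets $Q\cap\{\ell\geq1\}$. It gives a set $L$ of at most $k+1$ test functions such that, at each point of $Q$, one of them is smaller than $1$.

On each facet of $Q$ some $\ell\in L$ vanishes identically, for otherwise the restrictions of the elements of $L$ would show that this facet is F-hollow. A test function vanishes on at most one facet. So $Q$ has at most $k+1$ facets. It is therefore a simplex, and $L=\{h'_0\lambda_0,\dots,h'_k\lambda_k\}$ for some integers $h'_i\geq h_i$.

If we had $\sum1/h_i\leq1$, some point of $Q$ would satisfy $\lambda_i\geq1/h_i$ for all $i$. No element of $L$ would be smaller than $1$ at that point.
\end{proof}

\subsection{Equivalence of the three definitions}

This subsection is not used in Section 5. Suppose that $X$ is simplicial and that $D$ is nef and Cartier. For a $1$-cycle $C$ put $c_\rho=C\cdot D_\rho$ and $J=\{\rho\mid c_\rho\neq0\}$. Following \cite{Gui}, $D$ has \emph{global low toric degree} if one can find $C$ and a set $I$ of at least two rays, all with $c_\rho>0$, such that
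\begin{enumerate}
\item[(A)] $0<C\cdot D<\sum_{\rho\in I}c_\rho$;
\item[(B)] for each $\rho\in I$, the rays of $J\setminus\{\rho\}$ lie in one maximal cone of the normal fan of $P$.
\end{enumerate}
Every $\ell_{\rho'}$ has minimum $0$ on $P$. So (B) says that the $\ell_{\rho'}$ with $\rho'\in J\setminus\{\rho\}$ vanish at a common vertex $v_\rho$. Both conditions are unchanged by positive scaling, so $C$ may have rational coefficients.

\begin{theo}[{Guilbot \cite[Th.~5.1]{Gui}, for projective $X$}]\label{equiv}
For a nef Cartier divisor $D$ on a complete simplicial toric variety $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\overline D$ has restricted low toric degree;
\item[(ii)] $D_{|V}$ has global low toric degree for some toric subvariety $V\subseteq X$;
\item[(iii)] $\eta^*D$ has global low toric degree for some toric desingularization $\eta:\widetilde X\to X$.
\end{enumerate}
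\end{theo}

\begin{proof}
\emph{(ii) or (iii) implies (i).} By (T4), Lemma \ref{dictionary} and Proposition \ref{helly}, it is enough to show that $P$ has an F-hollow face when $D$ itself has global low toric degree. Let $Q$ be the face on which the $\ell_\rho$ with $\rho\in J\setminus I$ vanish. For $\rho\in I$ it contains $v_\rho$, and $c_\rho\ell_\rho(v_\rho)=C\cdot D>0$ by (T5). So these $\ell_\rho$ are test functions on $Q$. On $Q$ we have $\sum_{\rho\in I}c_\rho\ell_\rho=C\cdot D$, and (A) gives \eqref{cert}.
\smallskip

\emph{(i) implies (ii).} Let the face $Q$ be a low simplex of dimension $k$. Its normal cone has dimension $n-k$ and is a union of cones of $\Sigma$. Let $\tau$ be one of these cones of dimension $n-k$. Then $V=V(\tau)$ has character lattice $\tau^\perp\cap M=M_Q$, and $D_{|V}$ has polytope $Q$. The fan of $V$ refines the normal fan of $Q$, so each $\nu_i$ is the primitive generator of one of its rays. The relation $\sum\nu_i/h_i=0$ defines a class $C$ on $V$ with $C\cdot D_{|V}=\sum\lambda_i=1<\sum1/h_i$. This is (A) for $I=J$, and the vertices $v_i$ give (B).
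\smallskip

\emph{(i) implies (iii).} Replace $\Sigma$ by a smooth refinement \cite[Th.~11.1.9]{CLS}, which does not change $P$, and choose $\tau$ as above. By smoothness, $\nu_i$ is the restriction to $M_Q$ of $u_{\rho_i}$ for a ray $\rho_i\notin\tau(1)$ with $\tau+\rho_i\in\Sigma$. The function $\ell_{\rho_i}$ vanishes at $m_\sigma\in Q$ for any maximal cone $\sigma\supseteq\tau+\rho_i$. Its minimum on $Q$ is thus $0$, and $\ell_{\rho_i}=h_i\lambda_i$ on $Q$.

The vector $\sum u_{\rho_i}/h_i$ is orthogonal to $M_Q$, so it lies in the span of $\tau$. Put $I=\{\rho_0,\dots,\rho_k\}$. By (T5) there is a class $C$ with $c_{\rho_i}=1/h_i$ and $J\subseteq I\cup\tau(1)$. Evaluating $\sum c_\rho\ell_\rho$ on $Q$ gives $C\cdot D=1$. So (A) holds, and the vertices $v_i$ again give (B).
\end{proof}

\section{Relation to rational connectedness}

Let $Y$ be a smooth proper separably rationally connected variety of positive dimension over an algebraically closed field. We use one standard property of $Y$: its general point lies on a \emph{very free curve}, that is, on the image of a morphism $g:\PP^1\to Y$ such that $g^*T_Y$ is a sum of line bundles of positive degree \cite[IV.3.7 and IV.3.9]{Kol}.

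\begin{theo}\label{main}
Let $X$ be a complete split toric variety over a $C_1$ field $K$. Every smooth separably rationally connected hypersurface $D\subset X$ defined over $K$ has low toric degree, and $D(K)\neq\emptyset$.
\end{theo}

What remains to be proved is the following geometric statement.

\begin{prop}\label{src}
If a smooth separably rationally connected hypersurface $D\subset X$ is nef and Cartier, then its polytope $P$ is F-hollow.
\end{prop}

\begin{proof}
Extending $K$ does not change $P$, so we assume $K$ algebraically closed. Let $k=\dim P$. We have $k\geq1$ by (T3), since a nonzero effective divisor on $X$ is not principal. Let $I$ be the set of rays $\rho$ such that $\ell_\rho$ is not identically zero on $P$. The $\ell_\rho$ with $\rho\in I$ are test functions on $P$. They cut out the bounded set $P$ in $\Aff(P)$, so $I$ has at least two elements. We first dispose of two degenerate cases.
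\smallskip

\emph{First case: $k=1$.} Here $P$ is a segment of some lattice length $h$ and $X_P=\PP^1$. By (T3), $D$ is a sum of $h$ fibres of $\phi$. As $D$ is integral, $h=1$, and $\lambda_0+\lambda_1<2$ is an inequality of the form \eqref{cert}.
\smallskip

\emph{Second case: $D=D_{\rho_0}$ for some ray $\rho_0$.} Take $a_{\rho_0}=1$ and $a_\rho=0$ for $\rho\neq\rho_0$. Then $0\in P$ and $\rho_0\in I$. A point $m\in P$ with $\ell_{\rho_0}(m)\geq1$ is nonnegative on every $u_\rho$, so it is $0$ because $\Sigma$ is complete. At that point $\ell_\rho$ vanishes for $\rho\in I\setminus\{\rho_0\}$. Hence $P$ is F-hollow.
\smallskip

\emph{General case: $k\geq2$ and $D$ meets $T$.} Translate $P$ so that it contains $0$, and let $t_1,\dots,t_k$ be the characters of a basis of $M_P$. The equation $f$ of $D\cap T$ is a Laurent polynomial in $t_1,\dots,t_k$. Put
$$
\omega=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_k}{t_k},\qquad B=\sum_{\rho\in I}D_\rho .
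$$
The $t_i$ are part of a coordinate system on $T$, so $\omega$ has no zero on $T$. Being logarithmic, it has at most a simple pole along each $D_\rho$. If $\rho\notin I$ it has no pole there, because $u_\rho$ is orthogonal to $M_P$ and the $t_i$ are units at the generic point of $D_\rho$. So $\omega$ is a section of $\Omega^k_X(B)$ on the smooth locus of $X$. This locus contains $D$, since $D$ is a smooth Cartier divisor.

The conormal sequence of $D$ gives an exact sequence
$$
0\longrightarrow\Omega_D^{k-1}\otimes\OO(B-D)_{|D}\longrightarrow\Omega^k_X(B)_{|D}
\longrightarrow\Omega^k_D\otimes\OO(B)_{|D}\longrightarrow0 .
$$
We have $df\wedge\omega=0$, as $f$ involves only $t_1,\dots,t_k$. Moreover $df$ generates the conormal bundle on $D\cap T$. So $\omega$ is divisible by $df$ there, and its image in the last term is zero. It therefore comes from a section $\theta$ of the first term, and $\theta$ has no zero on $D\cap T$.

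Let $g:\PP^1\to D$ be a very free curve meeting $T$. Put $c_\rho=\deg g^*D_\rho\geq0$ and $d=\deg g^*\OO(D)$. Then $\theta$ gives a nonzero section of the vector bundle
$$
g^*\Omega_D^{k-1}\otimes\OO_{\PP^1}\Bigl(\sum_{\rho\in I}c_\rho-d\Bigr).
$$
Since $k\geq2$, the first factor is a sum of line bundles of negative degree. It follows that $d<\sum_{\rho\in I}c_\rho$. By \eqref{lin}, the affine function $\sum_\rho c_\rho\ell_\rho$ equals $d$ on $M$, hence everywhere. On $P$ we thus have
$$
\sum_{\rho\in I}c_\rho\ell_\rho=d<\sum_{\rho\in I}c_\rho ,
$$
which is \eqref{cert}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $D$ is not both nef and Cartier, it has low toric degree by definition. Otherwise $P$ is F-hollow by Proposition \ref{src}, one of its faces is a low simplex by Proposition \ref{helly}, and $D$ has low toric degree by Lemma \ref{dictionary}. In both cases Proposition \ref{point} gives a $K$-point of $D$.
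\end{proof}

\end{document}
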